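\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Supersymmetric FRW Model with the Exact Friedmann Equation and Bounds on Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study $n=2$ supersymmetric FRW models whose bosonic sector is exactly Einstein cosmology with a mixture of fluids. The scale factor alone cannot carry such a model. With one massless scalar added, we find a necessary and sufficient condition for the model to exist. A flat universe with two fluids satisfies it if and only if $(1-\gamma_{\min})/(1-\gamma_{\max})\le r_*$, where $r_*$ is a universal constant between 4 and 5. A closed universe with dust and $\Lambda>0$ satisfies it if and only if $\rho_\Lambda\rho_M^2\ge C_*\rho_k^3$, where $\rho_k$ is the curvature density. These sharp, time-independent conditions replace the inequality $\rho_\Lambda>2\rho_M$ proposed by Rosales and Tkach.

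\bigskip

In supersymmetric quantum cosmology the Wheeler--DeWitt equation follows from constraints of first order. Graham, and Bene and Graham \cite{G,BG}, showed that a minisuperspace model has such an extension with $n=2$ when its potential derives from a real, globally defined superpotential, that is, from a solution of the Euclidean Hamilton--Jacobi equation. They found superpotentials for several Bianchi types, and included a cosmological constant by means of an additional pair of fermions. A superfield formulation was given in \cite{ORT}. With scalar matter, one usually chooses the superpotential and reads off the potential \cite{RV}, or separates variables for special potentials \cite{SD}. General positive potentials can be treated with a single supercharge \cite{BH}, with a Dirac equation on an enlarged minisuperspace \cite{K}, or with modified reality conditions \cite{T}. As far as we know, it has not been decided which mixtures of fluids admit a real global $n=2$ superpotential.

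Rosales and Tkach \cite{RT1}, following \cite{RT2}, built a model for a flat universe with fluids $p_i=\gamma_i\rho_i$. From the normalizability of its wave function they inferred that $\rho_\Lambda>2\rho_M$, and they found no condition for quintessence or phantom energy. Two features of their model call for improvement. First, its bosonic constraint is
\begin{equation}
\frac{\tilde G}{2R}\pi_R^2+\Big(\sqrt{\frac{\Lambda}{6\tilde G}}\,R^{3/2}-\sum_iM_i^{1/2}R^{-3\gamma_i/2}\Big)^2=0,
\qquad \tilde G=\frac{4\pi G}{3}.
\end{equation}
This contains cross terms between the fluids and has no real expanding solution. Second, its wave function is $e^{-W}$, with $W=aR^3-\sum_ia_iR^{3(1-\gamma_i)/2}$ and positive constants $a,a_i$. For $|\gamma_i|<1$ this is normalizable with the measure $R^{1/2}dR$ for every $\Lambda>0$. The inequality of \cite{RT1} says only that $W(R)>0$. It selects a range of $R$ and does not restrict the parameters.

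In the present work we require the true Friedmann equation, allow spatial curvature, and determine exactly when the supersymmetric extension exists. We then apply the result to dark energy.

We set $c=\hbar=1$ and $R=e^\alpha$. The action of gravity, the fluids and a massless scalar $\phi\in\mathbb R$, per unit comoving volume, is
\begin{equation}
S_0=\int\Big[\frac{R^3}{2N\tilde G}\big(-\dot\alpha^2+\dot\phi^2\big)-NR^3\Big(\sum_i\rho_i-\rho_k\Big)\Big]dt ,
\label{action}
\end{equation}
where $\rho_i\propto R^{-3(1+\gamma_i)}$ is positive and $\rho_k=k/(2\tilde GR^2)$. A cosmological constant is the fluid with $\gamma=-1$. Variation of the lapse $N$ gives
\begin{equation}
\pi_\alpha^2=\pi_\phi^2+U(\alpha),\qquad
U=\frac{2R^6}{\tilde G}\Big(\sum_i\rho_i-\rho_k\Big)=\sum_jc_je^{m_j\alpha}.
\label{U}
\end{equation}
The sum is finite, $m_j=3(1-\gamma_j)$, and curvature counts as a component with $m=4$. The momentum $\pi_\phi$ is conserved, and for $\pi_\phi=0$ equation (\ref{U}) is the ordinary Friedmann equation of the mixture.

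We assume that all $\gamma_i<1$. For $k=1$ we also assume that one fluid has $\gamma>-1/3$ and one has $\gamma<-1/3$. Then $U$ has finitely many critical points, rises from $0$ at $\alpha=-\infty$, and tends to $+\infty$ as $\alpha\to+\infty$.

Let ${\cal Q}^a$ be real superfields with lowest components $q^a=(\alpha,\phi)$, and let ${\cal N}$ be the lapse superfield. The locally supersymmetric action is of the type used in \cite{ORT,RT1}:
\begin{equation}
S_{susy}=\int\Big[\frac12{\cal N}^{-1}G_{ab}({\cal Q})D_{\bar\eta}{\cal Q}^aD_\eta{\cal Q}^b+W({\cal Q})\Big]d\eta\,d\bar\eta\,dt ,
\label{susy}
\end{equation}
with $G_{ab}=(R^3/\tilde G)\,{\rm diag}(-1,1)$. After the auxiliary fields are eliminated, its bosonic potential is $\frac12G^{ab}W_aW_b$, where subscripts denote derivatives. Hence (\ref{susy}) extends (\ref{action}) precisely when
\begin{equation}
W_\phi^2-W_\alpha^2=U(\alpha).
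\label{HJ}
\end{equation}
Without the scalar this would read $-W_\alpha^2=U$, which is impossible for positive energy density. Thus (\ref{action}) has the minimal field content. For the same reason we do not require $W$ to share the shift symmetry of $\phi$, in contrast with \cite{BG}.

The fermionic terms contain second derivatives of $W$. We therefore call a universe \emph{admissible} if (\ref{HJ}) has a real $C^2$ solution on the whole $(\alpha,\phi)$ plane. If $U$ were bounded above, $W=b\phi+\int\sqrt{b^2-U}\,d\alpha$ with a large constant $b$ would be such a solution. Our assumptions leave the nontrivial case.

In the quantum theory the states are differential forms on minisuperspace, and the generators take the standard form \cite{W,BG}
\begin{equation}
S=e^{-W}d\,e^{W},\qquad \bar S=e^{W}d^\dagger e^{-W},\qquad S^2=\bar S^2=0,\qquad\{S,\bar S\}=2H ,
\end{equation}
where $d^\dagger$ is the formal adjoint of $d$ for the metric $G_{ab}$. In degrees 0 and 2 the constraints $S\Psi=\bar S\Psi=0$ give $e^{-W}$ and $e^{W}$. Where $U>0$ we have $|W_\phi|\ge\sqrt U$, so neither is square integrable in $\phi$.

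With symmetric ordering, the $U(1)$ constraint selects degree 1. Write $\Psi=\Psi_1d\alpha+\Psi_2d\phi$ and $\Psi_\pm=\Psi_1\pm\Psi_2$. The constraints $d(e^W\Psi)=0$ and $d{*}(e^{-W}\Psi)=0$ become
\begin{equation}
(\partial_\alpha-\partial_\phi)\Psi_+=(W_\alpha+W_\phi)\Psi_-,\qquad
(\partial_\alpha+\partial_\phi)\Psi_-=(W_\alpha-W_\phi)\Psi_+ .
\label{dirac}
\end{equation}
For smooth $W$, such as the one constructed below, this is a linear hyperbolic system with unit propagation speed. Any smooth compactly supported $\Psi_\pm$ at one value of $R$ therefore determine a unique physical state, which has compact support in $\phi$ at every $R$. These states are normalizable at fixed scale factor, as required in \cite{BG}. By (\ref{HJ}), the semiclassical dispersion relation of (\ref{dirac}) is the Lorentzian constraint (\ref{U}). So the restriction on the fluids comes from the existence of $W$, to which we now turn.

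We use the method of characteristics. The obstruction that we shall find is analogous to the caustics of rays in a stratified medium \cite{AR}. Branched superpotentials also occur for domain walls \cite{ST}.

Suppose that $W$ is a global solution, and consider the curves $d\alpha/ds=-W_\alpha$, $d\phi/ds=W_\phi$. They are the orbits of a $C^1$ vector field, so exactly one passes through each point. Differentiation of (\ref{HJ}) shows that $b=|W_\phi|$ is constant on each orbit and that
\begin{equation}
\frac{d^2\alpha}{ds^2}=-\frac12U'(\alpha),\qquad \Big(\frac{d\alpha}{ds}\Big)^2=b^2-U(\alpha).
\label{char}
\end{equation}
Since $U$ is bounded below, the orbits exist for all $s$.

Let $\beta=0$ if $U$ has no critical point. Otherwise let $\beta>0$ be such that $\beta^2$ is the largest critical value; this value is positive because $U$ initially rises from $0$. For $b>\beta$ the equation $U(\alpha_0)=b^2$ has exactly one root, and the root is simple. An orbit with such a $b$ comes from $\alpha=-\infty$, turns at $\alpha_0$ and goes back. It is the curve
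\begin{equation}
\phi=h\pm\Phi,\qquad \Phi=\int_\alpha^{\alpha_0}\frac{b\,d\alpha'}{\sqrt{b^2-U(\alpha')}},\qquad\alpha\le\alpha_0 ,
\label{Phi}
\end{equation}
for some constant $h$. At each level $\alpha$ it bounds an interval $J(\alpha)=[h-\Phi,h+\Phi]$, and $\Phi\to\infty$ as $\alpha\to-\infty$.

These orbits are nested. To see this, take two distinct ones with $\beta<b_1\le b_2$. An endpoint of $J_1$ never meets an endpoint of $J_2$. At the turning level of the first orbit, $J_1$ is a point. If this point were outside $J_2$, the intervals would remain disjoint at all lower levels, which is impossible because both grow to the whole line. Hence $b_1<b_2$, and $J_1$ lies inside $J_2$ at every level.

Moreover, every value $b>\beta$ occurs. The function $|W_\phi|$ is continuous and unbounded, since $W_\phi^2\ge U$. Its range is thus an interval extending to infinity. Suppose that its infimum $b_0$ exceeded $\beta$. Then all orbits would have the form (\ref{Phi}). At the level $\alpha_0(b_0)-1$ their nested intervals would all have length at least $2b_0(b_0^2-\inf U)^{-1/2}$. Their intersection would have an interior point, and that point would lie on no orbit, a contradiction.

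It follows that $\Phi$ increases with $b$ at fixed $\alpha$, for all $b>\beta$. If there were a critical point $\alpha_c$ with $U(\alpha_c)=\beta^2$, we would have $b^2-U\le b^2-\beta^2+{\rm const}\,(\alpha-\alpha_c)^2$ near it. Then, for $\alpha<\alpha_c$, the integral $\Phi$ would diverge as $b\downarrow\beta$, contrary to its monotonicity. Therefore $U'>0$ everywhere.

To obtain a second condition, let $\Omega_j=c_je^{m_j\alpha_0}/U(\alpha_0)$ be the density parameters at the epoch $\alpha_0$, and put
\begin{equation}
u(x)=\frac{U(\alpha_0-x)}{U(\alpha_0)}=\sum_j\Omega_je^{-m_jx},\qquad \bar m=-u'(0)=\sum_j\Omega_jm_j .
\end{equation}
When $U'>0$ we have $\bar m>0$, and $0<u<1$ for $x>0$. Equation (\ref{Phi}) can then be written as
\begin{equation}
\Phi=\alpha_0-\alpha+\delta(\alpha_0)-\int_{-\infty}^{\alpha}\Big(\frac{b}{\sqrt{b^2-U}}-1\Big)d\alpha',
\qquad \delta=\int_0^\infty\Big(\frac1{\sqrt{1-u}}-1\Big)dx .
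\label{split}
\end{equation}
Since $\partial u/\partial\alpha_0=-(\bar mu+u')$, we find $d\delta/d\alpha_0=-I$, where
\begin{equation}
I=\frac12\int_0^\infty\frac{\bar mu+u'}{(1-u)^{3/2}}\,dx .
\label{I}
\end{equation}
Differentiation under the integral is allowed because this integrand is $O(x^{-1/2})$ at the origin and decays exponentially, locally uniformly in $\alpha_0$. Letting $\alpha\to-\infty$ in (\ref{split}), the monotonicity of $\Phi$ shows that $\alpha_0+\delta(\alpha_0)$ is nondecreasing. Hence $I\le1$.

Conversely, assume that $U'>0$ and $I\le1$ at every epoch. Let $\alpha(s,\alpha_0)$ be the solution of (\ref{char}) that turns at $\alpha_0$ when $s=0$, and put $\phi=bs$ with $b=\sqrt{U(\alpha_0)}$. From (\ref{split}),
\begin{equation}
\frac{\partial\Phi}{\partial\alpha_0}=1-I+\frac{db}{d\alpha_0}\int_{-\infty}^{\alpha}\frac{U\,d\alpha'}{(b^2-U)^{3/2}}>0 .
\end{equation}
At fixed $\alpha$, the function $\Phi$ tends to $0$ as $\alpha_0\downarrow\alpha$, and $\Phi\ge\alpha_0-\alpha$ is unbounded. So $(\alpha_0,s)\mapsto(\alpha,\phi)$ is a bijection of the plane. Its Jacobian equals $b$ for $s=0$ and $|\alpha_s|\,\partial\Phi/\partial\alpha_0$ for $s\ne0$. The map is therefore an analytic diffeomorphism, and we may define
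\begin{equation}
W=\int_0^sU\big(\alpha(s',\alpha_0)\big)\,ds' .
\label{Wsol}
\end{equation}
We claim that $dW=-\alpha_s\,d\alpha+b\,d\phi$. The $ds$ components of both sides equal $b^2-\alpha_s^2=U$. The $d\alpha_0$ components both vanish at $s=0$. By (\ref{char}) and the $\alpha_0$ derivative of $\alpha_s^2+U=b^2$, both have the $s$ derivative $U'(\alpha)\,\partial\alpha/\partial\alpha_0$. The claim follows, and it gives (\ref{HJ}). We have proved the following criterion.

\medskip
\emph{A universe is admissible if and only if $U'>0$ and $I\le1$ at every epoch. In that case (\ref{Wsol}) is a global real analytic superpotential.}
\medskip

To apply the criterion we compare different mixtures. Suppose that two of them have the same $\bar m$ and that $u\le\tilde u$. The term of (\ref{I}) containing $u'$ is the derivative of $(1-u)^{-1/2}$. The difference $(1-\tilde u)^{-1/2}-(1-u)^{-1/2}$ is $O(x^{1/2})$ at the origin and vanishes at infinity. Consequently
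\begin{equation}
I[\tilde u]-I[u]=\frac{\bar m}2\int_0^\infty\Big[\frac{\tilde u}{(1-\tilde u)^{3/2}}-\frac{u}{(1-u)^{3/2}}\Big]dx\ge0 ,
\label{comp}
\end{equation}
with strict inequality unless $u=\tilde u$.

Consider first a flat universe with two fluids. Let $r=m_2/m_1>1$ and $\Omega=\Omega_2$. In the variable $\xi=e^{-m_1x}$, the integral (\ref{I}) is
\begin{equation}
I_r(\Omega)=\frac{r-1}2\,\Omega(1-\Omega)\int_0^1\frac{(1-\xi^{r-1})\,d\xi}{[1-(1-\Omega)\xi-\Omega\xi^r]^{3/2}} .
\label{Ir}
\end{equation}
The bracket is at least $1-\xi$, so $I_r(\Omega)$ is jointly continuous. During the expansion $\Omega$ runs through the whole interval $(0,1)$. Admissibility therefore means $\max_\Omega I_r\le1$.

Now take any mixture with $\Omega_j\ge0$ and exponents in $[m_-,m_+]$. Since $e^{-mx}$ is strictly convex in $m$, its $u$ lies below the $\tilde u$ of the two-fluid mixture with exponents $m_\pm$ and the same $\bar m$. By (\ref{comp}), two fluids are the worst case. The same comparison shows that $\max_\Omega I_r$ increases strictly with $r$. There is thus at most one number $r_*$ with
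\begin{equation}
\max_{0\le\Omega\le1}I_{r_*}(\Omega)=1 .
\label{rstar}
\end{equation}

We now show that $r_*$ exists and lies between 4 and 5. For integer $r$, put $A=1+\xi+\dots+\xi^{r-2}$ and $v=\xi A$, so that $0\le v\le r-1$. Then
\begin{equation}
I_r=(r-1)\,\Omega(1-\Omega)\big\langle A(1+\Omega v)^{-3/2}\big\rangle,\qquad
\langle f\rangle=\frac12\int_0^1\frac{f\,d\xi}{\sqrt{1-\xi}},
\end{equation}
and the moments are $\langle\xi^n\rangle=(2n)!!/(2n+1)!!$.

For $r=4$ we have $\langle A\rangle=11/5$ and $\langle Av\rangle/3=2122/1485\equiv\mu$. Convexity gives $(1+\Omega v)^{-3/2}\le1-v/3+(v/3)(1+3\Omega)^{-3/2}$. Also $1+3\Omega\ge4\sqrt{\Omega(1-\Omega)}$, so that $\Omega(1-\Omega)(1+3\Omega)^{-3/2}\le1/(8\sqrt2)<1/11$. Hence, for all $\Omega$,
\begin{equation}
I_4\le3\Big[\frac14\Big(\frac{11}5-\mu\Big)+\frac\mu{11}\Big]<0.97 .
\end{equation}

For $r=5$ take $\Omega=5/16$ and $z=1+5v/16\in[1,9/4]$. The function $z^{-3/2}$ has a negative third derivative. On this interval it therefore lies above the quadratic that is tangent to it at $z=36/25$ and meets it at $z=9/4$. Rounding down the coefficients of that quadratic gives
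\begin{equation}
z^{-3/2}\ge0.904-0.275\,v+0.0306\,v^2 .
\end{equation}
The moments give $\langle A\rangle>2.657$, $\langle Av\rangle<6.839$ and $\langle Av^2\rangle>21.71$. Thus $I_5(5/16)>\frac{55}{64}\times1.185>1$. By continuity $4<r_*<5$, and we obtain the following result.

\medskip
\emph{A flat universe with two fluids is admissible if and only if
\begin{equation}
\frac{1-\gamma_{\min}}{1-\gamma_{\max}}\le r_* ,
\label{flat}
\end{equation}
whatever their densities. The same inequality is sufficient for any flat or open mixture, where negative curvature counts as a fluid with $\gamma=-1/3$.}
\medskip

In particular, every flat or open mixture with $-5/3\le\gamma_i\le1/3$ is admissible. For a flat universe with dust and dark energy of state parameter $\gamma<0$, the exact condition is
\begin{equation}
\gamma\ge\gamma_*=1-r_*,\qquad -4<\gamma_*<-3 .
\label{phantom}
\end{equation}

For flat space with dust and a cosmological constant, $U=c_Me^{3\alpha}+c_\Lambda e^{6\alpha}$, the superpotential is elementary. Put $T=\frac23R^{3/2}\cosh\frac{3\phi}2$, $X=\frac23R^{3/2}\sinh\frac{3\phi}2$ and $\omega=\frac32\sqrt{c_\Lambda}$. Equation (\ref{HJ}) becomes $W_X^2-W_T^2=V$, where $V=c_M+\omega^2(T^2-X^2)>0$. It is solved by
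\begin{equation}
W=\frac{\omega X}2\Big(\frac1y+T^2y\Big)+\frac{c_M}{2\omega}\arctan(Xy),\qquad
y=\Big(\frac{2\omega^2}{V+\sqrt{V^2+4\omega^4T^2X^2}}\Big)^{1/2}.
\end{equation}
Indeed, $y$ satisfies $\omega^2(y^{-2}-T^2X^2y^2)=V$. For $X\ne0$ this says that the expression $\frac\omega2(X^2\cot\theta+T^2\tan\theta)+c_M\theta/(2\omega)$ is stationary at $\theta=\arctan(Xy)$, where it equals $W$. Hence $W_X=\omega/y$ and $W_T=\omega TXy$, also at $X=0$ by continuity, and the equation holds.

A condition relating $\rho_\Lambda$ to $\rho_M$ appears in the closed universe with dust and $\Lambda>0$. Here
\begin{equation}
u=\Omega_Me^{-3x}-\Omega_Ke^{-4x}+\Omega_\Lambda e^{-6x},\qquad
\sigma\equiv\frac{\rho_\Lambda\rho_M^2}{\rho_k^3}=\frac{\Omega_\Lambda\Omega_M^2}{\Omega_K^3},
\end{equation}
with $\Omega_K>0$, and $\sigma$ is constant in time. For positive $a,a'$, the inequality of the arithmetic and geometric means gives
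\begin{equation}
a\rho_M+a'\rho_\Lambda\ge3\rho_k\,(a^2a'\sigma/4)^{1/3},
\label{amgm}
\end{equation}
with equality at one epoch. Since $U'$ has the sign of $3\rho_M-4\rho_k+6\rho_\Lambda$, the condition $U'>0$ is equivalent to $\sigma>128/729$.

Suppose that $\sigma'$ is admissible and $\sigma>\sigma'$. Take any epoch of the universe $\sigma$ and shift $(\Omega_M,\Omega_K,\Omega_\Lambda)$ by $\epsilon\,(2/3,1,1/3)$, with $\epsilon>0$. This preserves $u(0)$ and $\bar m$, and by convexity it increases $u$. As $\epsilon\to\infty$, the ratio $\Omega_\Lambda\Omega_M^2/\Omega_K^3$ tends to $4/27<\sigma'$, so it equals $\sigma'$ for some $\epsilon$. The shifted parameters then describe an epoch of the universe $\sigma'$, because $\Omega_K/\Omega_M$ takes every positive value during its expansion. By (\ref{comp}), the original epoch has $I\le1$. The admissible values of $\sigma$ thus form a half-line, whose endpoint we now locate.

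If $\sigma\ge32/27$, then (\ref{amgm}) gives $\Omega_M+\Omega_\Lambda\ge2\Omega_K$ at all epochs, which implies $2\le\bar m\le8$. Let $\tilde u$ describe the two-fluid mixture with exponents 2 and 8 and the same $\bar m$. At fixed $x$, let $D(m)$ be the chord of $e^{-mx}$ over $[2,8]$ minus $e^{-mx}$. This function is nonnegative and concave, and it vanishes at $m=2$ and $m=8$. So $D(3)$ and $D(6)$ are both at least $D(4)/2$, and
\begin{equation}
\tilde u-u=\Omega_MD(3)-\Omega_KD(4)+\Omega_\Lambda D(6)\ge0 .
\end{equation}
Therefore $I\le\max I_4<1$, and the universe is admissible. This argument is unchanged if any amount of radiation is added, since $D(2)=0$.

If $\sigma=25/108$, there is an epoch with $(\Omega_M,\Omega_K,\Omega_\Lambda)=(5,6,2)$ and $\bar m=3$. With $\xi=e^{-x}$ we have $u-\xi^3=2\xi^3(1-\xi)^2(2+\xi)\ge0$ and $\bar mu+u'=6(\xi^4-\xi^6)$. Using $1-\xi^2\ge\frac23(1-\xi^3)$, we get
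\begin{equation}
I\ge2\int_0^1\frac{\xi^3\,d\xi}{\sqrt{1-\xi^3}}=\frac23B\Big(\frac43,\frac12\Big)>\frac23B\Big(\frac32,\frac12\Big)=\frac\pi3>1 ,
\end{equation}
so this universe is not admissible. Since $25/108>128/729$, we have $U'>0$ at the endpoint of the half-line, and the endpoint is admissible by continuity of $I$. This proves our last condition.

\medskip
\emph{There is a universal constant $C_*$, with $25/108<C_*\le32/27$, such that a closed universe with dust and $\Lambda>0$ is admissible if and only if}
\begin{equation}
\rho_\Lambda\ge C_*\,\frac{\rho_k^3}{\rho_M^2}.
\label{closed}
\end{equation}

Classically, such a universe (with $\pi_\phi=0$) expands forever as soon as $\sigma>4/27$. Supersymmetry thus demands strictly more dark energy than is needed to prevent recollapse.

The bounds (\ref{flat}) and (\ref{closed}) belong to the minimal model with one scalar. For $k\le0$ the restriction disappears if one accepts a scalar $w_j$ for each term of $U$. Replace $\dot\phi^2$ in (\ref{action}) by $g_{jl}\dot w_j\dot w_l$, and take
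\begin{equation}
g^{jl}=\delta^{jl}+\frac14m_jm_lw_jw_l,\qquad W=\sum_j\sqrt{c_j}\,e^{m_j\alpha/2}\,w_j .
\end{equation}
This metric is positive definite and independent of $\alpha$. Direct substitution gives
\begin{equation}
\sum_{j,l}g^{jl}\,\frac{\partial W}{\partial w_j}\frac{\partial W}{\partial w_l}=U+W_\alpha^2 ,
\end{equation}
which is the required equation. When the scalars are at rest we recover the Friedmann equation. Hence every flat or open mixture has an explicit $n=2$ extension without cross terms, and our criterion decides when a single scalar is enough.

The conditions obtained here agree with observation. With $\Omega_M\approx0.3$, $\Omega_\Lambda\approx0.7$ and $|\Omega_K|<0.01$ \cite{P}, a closed universe has $\sigma>10^4$, far above $C_*$. The range $-1.14<\gamma<-0.88$ quoted in \cite{RT1} lies well inside (\ref{phantom}). For a flat universe, supersymmetry places no condition on $\rho_\Lambda/\rho_M$ or on quintessence accompanying ordinary matter, but the minimal model with dust does exclude sufficiently strong phantom energy.

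\end{document}
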